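\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\ds}{\partial_s}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\gb}{\bar g}
\newcommand{\eb}{\bar e}
\newcommand{\Rb}{\bar R}
\newcommand{\Ko}{\mathring K}
\newcommand{\Po}{\mathring P}
\newcommand{\tho}{\mathring\theta}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Bb}{\mathbb B}
\newcommand{\Tb}{\mathbb T}
\newcommand{\Ktt}{\mathtt K}
\newcommand{\kf}{\mathfrak k}
\DeclareMathOperator{\tr}{tr}
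\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\step}[1]{\bigskip\noindent\underline{\textit{#1}}}

\begin{document}

\title[A Short Proof of Localized Big Bang Stability]{A Short Proof of Localized Big Bang Stability in Spacetime Dimensions $n\geq4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zheng's theorem that the sub-critical Kasner-scalar field solutions are past stable on truncated cones in all spacetime dimensions $n\geq4$. It uses no Fuchsian theory, no hierarchy of weighted derivatives and no second gauge. The main tool is an energy with indefinite density which, up to controlled errors, is monotone throughout the sub-critical range and is nonnegative because of the constraints. The solution stays bounded in the Sobolev space $H^k$ of its data, and any integer $k>\frac{n-1}{2}+1$ is allowed, whatever the anisotropy of the background.
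\end{abstract}

\maketitle

\section{Introduction}
Hawking's singularity theorem shows that many cosmological spacetimes are past incomplete, but it does not describe how they end. In the presence of a massless scalar field, Belinskii and Khalatnikov \cite{BK} predicted a quiescent big bang, near which the solution resembles a Kasner solution at each point of space. Rodnianski and Speck \cite{RS1,RS2} proved this near the isotropic (FLRW) solution, and Fournodavlos, Rodnianski and Speck \cite{FRS} proved it near every sub-critical Kasner solution. These works use foliations of constant mean curvature. The lapse then solves an elliptic equation, so the data must be controlled on a whole closed hypersurface.

Beyer and Oliynyk \cite{BO} localized the FLRW result by using the scalar field as time. The full sub-critical range was then treated by Beyer, Oliynyk and Zheng \cite{BOZ} for $n=4$, and by Zheng \cite[Thm.~7.2]{Zheng} for all $n\geq4$. The purpose of this article is to give a simpler proof of Zheng's theorem.

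\subsection{The Einstein-scalar field equations}
The unknowns are a Lorentzian metric $\gb$ and a function $\varphi$ on a manifold of dimension $n\geq4$, and the equations are
\begin{equation}\label{ESF}
 \Ric(\gb)=2\,d\varphi\otimes d\varphi,\qquad \Box_{\gb}\varphi=0.
\end{equation}

\subsection{Kasner-scalar field spacetimes}
In the parametrization of \cite{BO}, the background solutions are
\begin{equation}\label{Kasner}
 \gb=t^{\frac2{n-2}}\Bigl(-t^{r_0}dt^2+\sum_{A=1}^{n-1}t^{r_A}(dx^A)^2\Bigr),\qquad
 \varphi=\sqrt{\frac{n-1}{2(n-2)}}\,\ln t .
\end{equation}
The Kasner relations and the sub-critical condition, which we assume throughout, read
\begin{equation}\label{sub}
 \sum_Ar_A=r_0,\qquad \sum_Ar_A^2=r_0^2+4r_0,\qquad r_A+r_B-r_C<r_0+2\quad(A\neq B).
\end{equation}
The FLRW solution is the case $r_A=0$ for all $A$. We set
\[
 \kappa_A=\frac1{n-2}+\frac{r_A}2,\qquad \tho=\sum_A\kappa_A=\frac{n-1}{n-2}+\frac{r_0}2,\qquad p_A=\tho-\kappa_A=1+\frac{r_0-r_A}2,
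\]
and $\Ko=\diag(\kappa_A)$, $\Po=\diag(p_A)$. Then \eqref{sub} gives
\begin{equation}\label{twofacts}
 \tho^2-|\Ko|^2=\frac{n-1}{n-2},\qquad p_A+p_B-p_C>0\quad(A\neq B).
\end{equation}
The choice $C=B$ shows that $p_A>0$. Summing, we get $\tho>0$ and so $r_0>-3$. Since $r_0(r_0+4)\geq0$, it follows that $r_0\geq0$.

\subsection{Related works}
The proof in \cite{Zheng}, like that in \cite{BOZ}, collects a large number of time-weighted spatial derivatives into a Fuchsian system and applies the global existence theory of \cite{BOOS}. Its symmetrizer comes from an ansatz with twelve parameters. Local existence and constraint propagation are imported from a second formulation, the wave gauge system in Lagrangian coordinates of \cite{BO}.

Franco-Grisales \cite{FG} has since proved localized big bang formation without reference to a background, in the spirit of \cite{OPR}. He uses a different time function and direct energy estimates, closed by interpolation between a low and a high order norm. His constraint propagation argument works with a connection with torsion and is restricted to $n=4$. In \cite{BOZ,FG,FRS,OPR,Zheng}, the number of derivatives required depends on the Kasner exponents.

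Several ingredients below are taken from earlier work. The gauge is that of \cite{BO,BOZ,Zheng}. The use of a Fermi--Walker frame, in which sub-criticality damps the structure coefficients, is due to \cite{FRS}, and our form of the frame equations is close to that of \cite{OPR}. Adding the momentum constraint to obtain a hyperbolic system is a standard device; see \cite{BM,FS,BOZ}. That this constraint removes the derivatives of the second fundamental form from the equation for the trace of the structure coefficients is pointed out in \cite{FGR}. Approximately monotone energies were found near FLRW in \cite{RS1}. Our lower bound for the energy uses the Lorentzian signature of DeWitt's quadratic form \cite{DeWitt}, and it imitates the passage to a flat slicing in cosmological perturbation theory \cite{MFB}.

What we add is the energy $\Ec_2$ of Section~\ref{sec:stab}, with Lemmas~\ref{lem:alg} and~\ref{lem:lower}, and a brief proof of constraint propagation in all dimensions. Our estimate loses no derivatives. This does not conflict with the losses in Li's linear scattering theory \cite{Li}, which concern renormalized coordinate components that are not estimated here.

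\subsection{A rough version of the main theorem}
The precise statement is Theorem~\ref{main}.

\begin{thm}
Let $n\geq4$ and $k>\frac{n-1}2+1$. Consider data for \eqref{ESF} on a ball, with constant scalar field, whose rescaled frame variables relative to a sub-critical Kasner solution are small in $H^k$. Then the solution exists on a truncated cone reaching $t=0$, and these variables stay small in $H^k$. The solution is asymptotically pointwise Kasner and past timelike geodesically incomplete, and it ends in a crushing singularity at which the curvature blows up.
\end{thm}

\subsection{Overview of the proof}
The only analytic results that we quote are the textbook facts in Appendix~\ref{app}.

\step{The equations.}
We use the time $s=\ln(t_0/t)$ and multiply all frame quantities by the physical lapse. The main unknowns are the second fundamental form $K$, the structure coefficients $c$, with trace $a$, and the acceleration $U$. In the variables $(K,c,U-a)$ the system is symmetric hyperbolic with a diagonal symmetrizer.

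\step{The stability estimate.}
The frame decays exponentially in $s$, so all derivatives of order less than $k$ can be estimated by ODEs. At order $k$, the natural energy $\Ec_1$ may grow, but only at a rate bounded by $|\partial^kc|^2$. A second energy $\Ec_2$ dissipates exactly this quantity, by \eqref{twofacts}. Its density is indefinite, but the constraints show that its integral is nonnegative up to small errors. Hence $\Ec_1+M\Ec_2$, with $M$ large and with suitable cutoffs, controls the solution.

\step{Local existence and conclusion.}
The symmetrization leaves the equation for $c$ unchanged. Therefore $c$ remains the set of structure coefficients of the frame, and the ordinary Bianchi identity propagates the other constraints. Induction over unit intervals of $s$ gives global existence, and the geometric statements follow from explicit formulas.

\section{Preliminaries}\label{sec:prelim}

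\subsection{Indices}
Frame indices $A,B,\dots$ and coordinate indices $i,j$ run from $1$ to $n-1$. Repeated indices are summed, except in formulas involving $p_A$ or $\kappa_A$, where sums are written out. Round and square brackets denote symmetrization and antisymmetrization, with the factor $\frac12$. A dot denotes full contraction, and $|u|^2=u\cdot u$.

\subsection{Domains}
We fix an integer $k>\frac{n-1}2+1$, so that $k\geq3$. We also fix $T_0,\rho_1>0$, $0<\rho_0<L$, and $\ep_1,\ep_2$ with
\begin{equation}\label{eps}
 \ep_1+\frac{r_0}2>0,\qquad 0<\ep_2<1,\qquad \ep_2+\frac{r_0-r_A}2>0\quad\text{for all }A.
\end{equation}
With $\mu=1-\ep_2$, the last condition says that $p_A>\mu$. Let $\Bb_\rho$ be the ball $|x|<\rho$ in the torus $\Tb^{n-1}$ of side $2L$. For $t_0\in(0,T_0]$ such that $\tilde\rho_0:=\rho_0-\rho_1t_0^\mu/\mu>0$, the truncated cone is
\[
 \Omega=\{(t,x):0<t\leq t_0,\ |x|<\rho(t)\},\qquad \rho(t)=\tilde\rho_0+\rho_1t^\mu/\mu .
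\]
Decreasing $\rho_1$ enlarges $\Omega$ and $\Bb_{\tilde\rho_0}$, and the conclusions of Theorem~\ref{main} survive restriction. We therefore assume in all proofs that $\rho_1T_0^\mu/\mu\leq\rho_0/2$. All radii then lie in $[\rho_0/2,\rho_0]$.

We use the time $s=\ln(t_0/t)\in[0,\infty)$ and write $B_s=\Bb_{\rho(t)}$. The boundary of $B_s$ moves inward with speed $\rho_1t^\mu$. The part of $\Omega$ where $s_0\leq s\leq s_1$ is denoted by $\Omega_{[s_0,s_1]}$.

\subsection{Norms and constants}
We write $\norm u_m=\norm{u(s)}_{H^m(B_s)}$, and $\int$ stands for $\int_{B_s}dx$. Constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $n,k,r_A,\ep_1,\ep_2,\rho_0,\rho_1,L,T_0$. In particular, they do not depend on $t_0$ or on the solution.

\section{Frame Formalism of the Einstein-scalar Field Equations}\label{sec:frame}

\subsection{Evolution equations and constraints}
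Given a function $N>0$ and a spatial frame $E_A=E_A^i\partial_i$, let
\begin{equation}\label{metric}
 \gb=-N^2ds^2+h,\qquad \varphi=\sqrt{\frac{n-1}{2(n-2)}}\,\ln t,
\end{equation}
where $h$ is the spatial metric for which $\eb_A=N^{-1}E_A$ is orthonormal. The other unknowns are $K_{AB}=K_{BA}$, $c_{ABC}=-c_{BAC}$ and $U_A$. We abbreviate
\begin{gather*}
 \theta=\tr K,\qquad P=\theta I-K,\qquad a_A=c_{ABB},\qquad b_A=c_{ABC}P_{BC},\\
 V=U-a,\qquad \ell=b-P(U+a),\\
 (P\star c)_{ABC}=P_{AD}c_{DBC}+P_{BD}c_{ADC}-P_{CD}c_{ABD},\\
 Q_{AB}=\tfrac14c_{CDA}c_{CDB}-c_{A(CD)}c_{B(CD)}-a_Cc_{C(AB)}-a_{(A}U_{B)} .
\end{gather*}
The evolution equations are
\begin{align}
 \ds N&=-\theta N,\qquad \ds E_A=-P_{AB}E_B,\label{evE}\\
 \ds c_{ABC}&=E_AK_{BC}-E_BK_{AC}-(P\star c)_{ABC},\label{evc}\\
 \ds K_{AB}&=E_Cc_{C(AB)}-E_{(A}V_{B)}+Q_{AB},\label{evK}\\
 \ds U_A&=-E_A\theta-P_{AB}U_B,\label{evU}
\end{align}
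and the constraints are
\begin{gather}
 [\eb_A,\eb_B]=N^{-1}c_{ABC}\,\eb_C,\qquad U_A=E_A\ln N,\label{cdef}\\
 \mathfrak M_A:=E_BK_{AB}-E_A\theta-\ell_A=0,\label{mom}\\
 \mathfrak H:=2E_Aa_A+Q_{AA}-a\cdot U+\theta^2-|K|^2-\tfrac{n-1}{n-2}=0.\label{ham}
\end{gather}
Note that \eqref{cdef} implies
\begin{equation}\label{comm}
 [E_A,E_B]=c_{ABC}E_C+U_AE_B-U_BE_A .
\end{equation}

\begin{lem}\label{lem:geom}
Suppose that \eqref{evE} and \eqref{cdef} hold. Then $\Box_{\gb}\varphi=0$, the slices have second fundamental form $\Ktt=N^{-1}K$ in the frame $\eb_A$, and \eqref{evc} and \eqref{evU} hold. In the frame $E_0=\ds$, $E_A$, the tensor $\Rc=\Ric(\gb)-2\,d\varphi\otimes d\varphi$ satisfies
\begin{equation}\label{residual}
 \begin{gathered}
 \Rc_{AB}=-\ds K_{AB}+E_Cc_{C(AB)}-E_{(A}V_{B)}+Q_{AB},\\
 \Rc_{0A}=-\mathfrak M_A,\qquad \Rc_{00}+\Rc_{AA}=\mathfrak H .
 \end{gathered}
\end{equation}
In particular, \eqref{evE}--\eqref{ham} imply \eqref{ESF}.
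\end{lem}

\begin{proof}
By \eqref{evE}, $\ds\eb_A=K_{AB}\eb_B$, so $(\ds h)(\eb_A,\eb_B)=-2K_{AB}$. This identifies the second fundamental form for the future unit normal $\eb_0=-N^{-1}\ds$. As $K$ is symmetric, the frame is Fermi--Walker transported. Also $N^{-1}\sqrt{\det h}$ is independent of $s$, which means that $\Box_{\gb}s=0$. Differentiating \eqref{cdef} in $s$ gives \eqref{evc} and \eqref{evU}.

The connection of $h$ is given by $Nh(\nabla_{\eb_A}\eb_B,\eb_C)=\frac12(c_{ABC}-c_{BCA}+c_{CAB})$. Hence, in the frame $\eb_A$,
\begin{align}
 N^2\Ric(h)_{AB}&=E_Cc_{C(AB)}+E_{(A}a_{B)}-U_Cc_{C(AB)}+Q_{AB},\label{Rich}\\
 N\nabla_A\nabla_BN&=E_{(A}U_{B)}-U_Cc_{C(AB)},\notag\\
 N^2(\nabla_B\Ktt_{AB}-\nabla_A\tr\Ktt)&=\mathfrak M_A.\notag
\end{align}
We obtain \eqref{residual} by inserting these in the usual decomposition of the Ricci tensor in the frame $\eb_0,\eb_A$:
\begin{gather*}
 \Rb_{AB}=\eb_0(\Ktt_{AB})+(\tr\Ktt)\Ktt_{AB}+\Ric(h)_{AB}-N^{-1}\nabla_A\nabla_BN,\\
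 \Rb_{0A}=\nabla_B\Ktt_{AB}-\nabla_A\tr\Ktt,\qquad
 \Rb_{00}+\Rb_{AA}=\Ric(h)_{AA}+(\tr\Ktt)^2-|\Ktt|^2.\qedhere
\end{gather*}
\end{proof}

\subsection{The rescaled variables}
The main theorem is stated for the variables $W=(e_A^i,\alpha,C_{ABC},U_A,\Hc,\Sigma_{AB})$ of \cite[\S4.1]{Zheng}. They are related to ours by
\begin{equation}\label{dict}
 E_A^i=t^\mu e_A^i,\quad N=t^{\frac{n-1}{n-2}-\ep_1}\alpha,\quad c_{ABC}=C_{ACB},\quad K=\Ko+\Hc I+\Sigma,\quad \tr\Sigma=0.
\end{equation}
Under this substitution, \eqref{evE}--\eqref{ham} is the system of evolution equations and constraints considered there. The two further constraints listed in \cite{Zheng} follow from \eqref{cdef}: they are the Jacobi identity and \eqref{comm} applied to $\ln N$. Equation \eqref{evE} becomes
\begin{equation}\label{eve}
 \ds\alpha=-\bigl(\ep_1+\tfrac{r_0}2+(n-1)\Hc\bigr)\alpha,\qquad \ds e_A=-(P-\mu I)_{AB}\,e_B .
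\end{equation}

By a \emph{regular solution} on $\Omega_{[s_0,s_1]}$ we mean a $C^1$ solution $W$ of \eqref{evE}--\eqref{ham}, with $\inf\alpha>0$ and $\inf\det e>0$, which on each interval of a finite partition of $[s_0,s_1]$ is the restriction of a function in $C^0_sH^k(\Tb^{n-1})\cap C^1_sH^{k-1}(\Tb^{n-1})$.

\subsection{Symmetrization}
The trace of \eqref{evc} is
\begin{equation}\label{eva}
 \ds a_A=E_A\theta-E_BK_{AB}-P_{AB}a_B .
\end{equation}
Given \eqref{eva}, equation \eqref{evU} with $-2\mathfrak M_A$ added to its right side is equivalent to
\begin{equation}\label{evV}
 \ds V_A=-E_BK_{AB}-P_{AB}V_B+2\ell_A .
\end{equation}
We call \eqref{eve}, \eqref{evc}, \eqref{evK}, \eqref{evV} the \emph{reduced system}. It is symmetric hyperbolic for the inner product $|e|^2+\alpha^2+|K|^2+\frac12|c|^2+|V|^2$. Indeed, if we replace $E_A$ by $\xi_A$ in its principal part and pair the result with $(\check K,\check c,\check V)$, we get the symmetric expression
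\[
 \xi_A\bigl(c_{ABC}\check K_{BC}+\check c_{ABC}K_{BC}-\check K_{AB}V_B-K_{AB}\check V_B\bigr).
\]

\section{The Stability Estimate}\label{sec:stab}
This section proves the following a priori bound.

\begin{prop}\label{prop:apriori}
There are $\eta_1>0$ and $C_1\geq1$ with the following property. Suppose that $0<\eta^2\leq\delta_0\leq\eta\leq\eta_1$, and that $W$ is a regular solution on $\Omega_{[0,s_1]}$ with $\norm{W(0)}_k\leq\delta_0$ and $\norm W_k\leq\eta$ on $[0,s_1]$. Then $\norm W_k^2\leq C_1\eta\delta_0$ on $[0,s_1]$.
\end{prop}

We assume these hypotheses for the rest of the section, and decrease $\eta_1$ when needed. Using \eqref{twofacts} and \eqref{eps}, define $\zeta>0$ and $\sigma=\sigma(s)$ by
\[
 5\zeta=\min_{A\neq B,\ C}\bigl\{\ep_1+\tfrac{r_0}2,\ p_A-\mu,\ p_A+p_B-p_C\bigr\},\qquad \sigma^2=\delta_0e^{-4\zeta s}.
\]
We write
\[
 u\simeq v\qquad\text{if}\qquad \norm{u-v}_0\lesssim\delta_0e^{-\zeta s}.
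\]
Since $\eta^2\leq\delta_0$, errors of size $(1+s)\sigma^2$ or $(1+s)\sigma\eta$ in $L^2$ are of this kind.

\subsection{Lower order terms}

\begin{lem}\label{lem:ode}
Let $\nu=-\int_0^s(\theta-\tho)\,ds$. Then $\norm\nu_k\lesssim\eta s$, $\norm W_{k-1}\lesssim\delta_0$, and
\begin{equation}\label{decay}
 \norm{(e,\alpha,E,U-E\nu)}_k+\norm{(c,U,\ds K)}_{k-1}\lesssim\sigma^2 .
\end{equation}
\end{lem}

\begin{proof}
The bound on $\nu$ holds because the balls $B_s$ shrink. Let $m\in\{k-1,k\}$ and suppose that $\ds u=-(D+D_1)u+g$, where $D$ is a constant diagonal matrix with entries at least $5\zeta$ and $\norm{D_1}_m\lesssim\eta$. As $H^m$ is an algebra, Duhamel's formula gives
\[
 \sup_s e^{4\zeta s}\norm u_m\leq\norm{u(0)}_m+\zeta^{-1}\sup_s e^{4\zeta s}\bigl(C\eta\norm u_m+\norm g_m\bigr),
\]
and the term with $\eta$ can be absorbed.

Take $m=k$ and $g=0$, and apply this to \eqref{eve} and to the equation
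\[
 \ds(U-E\nu)=-P(U-E\nu),
\]
which follows from \eqref{evE} and \eqref{evU}. Since $E=t^\mu e$ and $t\leq T_0$, this bounds the first norm in \eqref{decay}. It follows that $\norm{E_AK}_{k-1}\lesssim\sigma^2$, so the case $m=k-1$ applies to \eqref{evc} and \eqref{evU}. Finally, \eqref{evK} gives the bound on $\ds K$, and integration gives $\norm{K-\Ko}_{k-1}\lesssim\delta_0$.
\end{proof}

To locate points relative to the side of the cone we use the function
\[
 z=\frac{\mu(|x|-\tilde\rho_0)}{\rho_1t^\mu},\qquad B_s=\{z<1\},\qquad \ds z=\mu z .
\]
By \eqref{decay} and Sobolev embedding, we have the pointwise bound
\begin{equation}\label{small}
 |\partial_iE_A^i|+|E_Az|+|E_AK|+|c|+|U|\lesssim\sigma^2 .
\end{equation}
In particular, the coefficients in \eqref{comm} are $O(\sigma^2)$.

\subsection{Equations for the highest order terms}
Fix a spatial multi-index $\beta$ with $|\beta|=k$. A prime on $K,\theta,c,a,U,V,\nu$ denotes $\partial^\beta$ of that field. We leave $P$ undifferentiated and put
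\[
 b'_A=c'_{ABC}P_{BC},\qquad \ell'=b'-P(U'+a')=b'-P(V'+2a').
\]
By \eqref{Moser}, \eqref{commutator} and \eqref{decay}, the terms $[\partial^\beta,E_A](K,c,U,\nu)$ and $[\partial^\beta,P](c,U)$ are $\simeq0$. So is $\partial^\beta$ of any quadratic form in $(c,U)$. Therefore \eqref{evK}, \eqref{evc} and \eqref{evV} give
\begin{equation}\label{top}
 \begin{aligned}
 \ds K'_{AB}&\simeq E_Cc'_{C(AB)}-E_{(A}V'_{B)},\\
 \ds c'_{ABC}&\simeq E_AK'_{BC}-E_BK'_{AC}-(P\star c')_{ABC},\\
 \ds V'_A&\simeq-E_BK'_{AB}-P_{AB}V'_B+2\ell'_A .
 \end{aligned}
\end{equation}
On symmetric matrices, let $G(S,T)=S\cdot T-\tr S\,\tr T$ be DeWitt's form, so that $G(K,S)=-P\cdot S$. From \eqref{mom}, \eqref{ham} and \eqref{decay} we get in the same way
\begin{equation}\label{topc}
 E_BK'_{AB}-E_A\theta'\simeq\ell'_A,\qquad E_Aa'_A+P\cdot K'\simeq q,\qquad E_A\nu'\simeq U'_A .
\end{equation}
Here $q=\frac12\partial^\beta G(K,K)-G(K,K')$ is a sum of products in which both factors $K$ are differentiated. Applying \eqref{Moser} to $\partial K$, we find
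\begin{equation}\label{qbound}
 \norm q_1\lesssim\eta^2\leq\delta_0 .
\end{equation}

\subsection{Two energies}
Define
\begin{align*}
 \Ec_1&=|K'|^2+\tfrac12|c'|^2+|V'|^2,\\
 \Ec_2&=\Ec_1-(\theta')^2-|V'-a'|^2+4|a'|^2=G(K',K')+\tfrac12|c'|^2+|a'|^2+2a'\cdot U',\\
 \Dc_1&=\tfrac12c'\cdot(P\star c')+V'\cdot(PV'-2\ell'),\\
 \Dc_2&=\tfrac12c'\cdot(P\star c')+2a'\cdot b'-a'\cdot Pa' .
\end{align*}
We claim that
\begin{equation}\label{identity}
 \tfrac12\ds\Ec_m+\Dc_m=E_A\mathcal J_m^A+g_m,\qquad \norm{g_m}_{L^1(B_s)}\lesssim\eta\delta_0e^{-\zeta s},\qquad m=1,2,
\end{equation}
where $\mathcal J_1^A=c'_{ABC}K'_{BC}-K'_{AB}V'_B$ and $\mathcal J_2^A=\mathcal J_1^A+\theta'(V'-a')_A$. We compute as if the primed fields were differentiable; this is justified in Section~\ref{sec:close}.

For $m=1$, contract \eqref{top} with $K'$, $\frac12c'$ and $V'$. For $m=2$, take traces in \eqref{top} and use the first relation in \eqref{topc}:
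\begin{gather*}
 \ds\theta'\simeq-E_A(V'-a')_A,\qquad \ds a'\simeq-Pa'-\ell',\\
 \ds(V'-a')\simeq-E\theta'-P(V'-a')+2\ell' .
\end{gather*}
This gives \eqref{identity} with the dissipation term
\begin{align*}
 &\Dc_1-(V'-a')\cdot\bigl(P(V'-a')-2\ell'\bigr)+4a'\cdot(Pa'+\ell')\\
 &\qquad=\tfrac12c'\cdot(P\star c')+a'\cdot(2PV'+3Pa'+2\ell')=\Dc_2 .
\end{align*}
Observe that $V'$ has dropped out.

\begin{lem}\label{lem:alg}
There is $\lambda>0$ such that, for $K$ near $\Ko$, for all $c',V'$ and all symmetric $S$,
\[
 \Dc_1\geq-C|c'|^2,\qquad \Dc_2\geq\lambda|c'|^2,\qquad G(S,S)\geq\lambda|S|^2-C(P\cdot S)^2 .
\]
Moreover $P\geq\lambda I$, $\theta>0$ and $\theta^2>|K|^2$.
\end{lem}

\begin{proof}
The last three inequalities follow from \eqref{twofacts} by continuity. The first one then follows from
\[
 \Dc_1=\tfrac12c'\cdot(P\star c')+3V'\cdot PV'+V'\cdot(4Pa'-2b').
\]
The other two assert that certain quadratic forms are positive definite, so it suffices to prove them for $K=\Ko$.

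In this paragraph all sums are explicit. We have $a'_A=\sum_{B\neq A}c'_{ABB}$ and $b'_A=\tho a'_A-\sum_{B\neq A}\kappa_Bc'_{ABB}$. Put $\xi_A=a'_A/p_A$. Then
\begin{align*}
 \Dc_2={}&\frac12\sum_{A,B,C\text{ distinct}}(p_A+p_B-p_C)(c'_{ABC})^2\\
 &+\sum_Ap_A\Bigl[\sum_{B\neq A}(c'_{ABB}-\kappa_B\xi_A)^2+(\tho^2-|\Ko|^2)\xi_A^2\Bigr],
\end{align*}
because $\tho^2-\kappa_A^2=2\tho p_A-p_A^2$ shows that the bracket equals $\sum_{B\neq A}(c'_{ABB})^2+2\xi_Ab'_A-(a'_A)^2$. By \eqref{twofacts} all coefficients are positive, and the sum vanishes only if $\xi=0$ and $c'=0$.

The form $G$ is positive on trace-free matrices and negative on $I$, so it is Lorentzian. By \eqref{twofacts}, $\Ko$ is timelike. Hence $G$ is positive definite on the orthogonal complement $\{\Po\cdot S=0\}$ of $\Ko$, and $G(S,S)+C(\Po\cdot S)^2$ is positive definite for large $C$.
\end{proof}

\subsection{A lower bound for $\Ec_2$}
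The function $\psi$ in the next proof can be thought of as an infinitesimal change of slicing that removes the perturbation of the spatial scalar curvature. After this change, the Hamiltonian constraint puts the perturbation of $K$ in the hyperplane where $G$ is positive.

\begin{lem}\label{lem:lower}
Let $f=f(z)\geq0$ be a fixed smooth function that is constant for $z\leq\frac12$ and zero for $z\geq\frac34$. Then
\[
 \int f\Ec_2\geq-C\int fq^2-C\eta\delta_0e^{-\zeta s}.
\]
\end{lem}

\begin{proof}
We fix $s$ and call a number \emph{negligible} if it is $O(\eta\delta_0e^{-\zeta s})$. The function $f$ has compact support in $B_s$. As $f$ is nonnegative with bounded second derivative, $|df/dz|\lesssim\sqrt f$. Thus $|E_Af|\lesssim\sigma^2\sqrt f$ by \eqref{small}.

By the Lax--Milgram theorem there is $\psi\in H^1_0(B_s)$ such that $X_A=E_A\psi$ and $y=a'-PX$ satisfy
\begin{equation}\label{weak}
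 \int y_AE_A\phi=\sigma^2\int\psi\phi\qquad\text{for all }\phi\in H_0^1(B_s).
\end{equation}
The choice $\phi=\psi$ gives
\begin{equation}\label{Xbound}
 \norm X_0+\norm y_0+\sigma\norm\psi_0\lesssim\norm{a'}_0\lesssim\eta .
\end{equation}
Hence $E_Ay_A=-\sigma^2\psi-(\partial_iE_A^i)y_A\simeq0$. Since $E_Aa'_A\in L^2$ by \eqref{topc}, interior elliptic regularity gives $\psi\in H^2_{\mathrm{loc}}$. We use this only qualitatively. Set
\[
 T_{AB}=E_{(A}X_{B)},\qquad S=K'+T .
\]
We estimate the three terms in $G(K',K')=G(S,S)-G(T,T)-2G(K',T)$.

First, \eqref{small} and \eqref{topc} give $P\cdot S\simeq P\cdot K'+E_A(a'-y)_A\simeq q$. By Lemma~\ref{lem:alg}, up to a negligible error,
\[
 \int fG(S,S)\geq\lambda\int f|S|^2-C\int fq^2 .
\]

Second, for smooth $X$,
\[
 G(T,T)=E_{[A}X_{B]}E_{[A}X_{B]}+E_A(X_BE_BX_A-X_AE_BX_B)-X_B[E_A,E_B]X_A .
\]
Multiply by $f$ and integrate the middle term by parts. The resulting formula extends by density to $X\in H^1_{\mathrm{loc}}$. For our $X$, we have $2E_{[A}X_{B]}=[E_A,E_B]\psi=O(\sigma^2|X|)$, and so $|E_AX_B|\lesssim|S|+|K'|+|X|$. By \eqref{small} and \eqref{Xbound},
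\[
 \Bigl|\int fG(T,T)\Bigr|\leq C\sigma^2\eta\bigl(\norm{\sqrt fS}_0+\eta\bigr)\leq\lambda\int f|S|^2+C\sigma^2\eta^2 .
\]

Third, testing the first relation in \eqref{topc} with $fX$ shows that $-2\int fG(K',T)$ equals $2\int fX\cdot\ell'$ up to a negligible error.

Adding these, we have up to a negligible error
\begin{equation}\label{Ipart}
 \int f\Ec_2\geq\int f\mathcal I-C\int fq^2,\qquad
 \mathcal I=\tfrac12|c'|^2+|a'|^2+2a'\cdot U'+2X\cdot\ell' .
\end{equation}
Let $\tilde c_{ABC}=c'_{ABC}-X_AK_{BC}+X_BK_{AC}$. Then
\[
 \tfrac12|\tilde c|^2=\tfrac12|c'|^2+2X\cdot(b'-\theta a')+|K|^2|X|^2-|KX|^2,\qquad y+\theta X=a'+KX .
\]
Adding the square of the second identity to the first, we obtain
\[
 \mathcal I=\tfrac12|\tilde c|^2+|y|^2+(\theta^2-|K|^2)|X|^2+2y\cdot(U'+\theta X)\geq2y\cdot(U'+\theta X).
\]

It remains to use that $U'+\theta X$ is nearly a gradient. By \eqref{topc}, $\nu'\in H^1(B_s)$, so $\phi=f(\nu'+\theta\psi)$ lies in $H_0^1(B_s)$. We have $\norm{(E_Af)\nu'}_0\lesssim\sigma^2\eta s$ and $\norm{E_A(f\theta)\psi}_0\lesssim\sigma\eta$, and therefore $E_A\phi\simeq f(U'+\theta X)_A$. By \eqref{weak}, $\int fy\cdot(U'+\theta X)$ differs by a negligible amount from
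\[
 \sigma^2\int f(\psi\nu'+\theta\psi^2)\geq-C\sigma^2\norm\psi_0\norm{\nu'}_0\geq-C\sigma\eta^2s .
\]
The right side is negligible, so \eqref{Ipart} proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:apriori}}\label{sec:close}
Fix a smooth nonincreasing function $\chi=\chi(z)$ that equals $1$ for $z\leq\frac12$ and $0$ for $z\geq\frac34$. By Lemma~\ref{lem:alg} we can fix constants $M,\Lambda>0$ such that
\begin{equation}\label{MLambda}
 \Dc_1+M\Dc_2\geq0,\qquad \tfrac14\Lambda\mu\,\Ec_1+\Dc_1\geq0 .
\end{equation}
With $z_+=\max(z,0)$, define
\[
 \omega=e^{-\Lambda z_+}\in[e^{-\Lambda},1],\qquad \mathcal F(s)=\int(\omega\Ec_1+M\chi\Ec_2).
\]
We differentiate $\mathcal F$ using \eqref{identity} and integrate the flux terms by parts. On $\partial B_s$ we have $\chi=0$, and the boundary integrand is at most $(-\rho_1+C|e|)t^\mu\omega\Ec_1\leq0$. The terms in which a derivative falls on $E_A^i$, $\omega$ or $\chi$ are $O(\sigma^2\eta^2)$ by \eqref{small}. With $f=-\ds\chi=-\mu z\,d\chi/dz\geq0$, we obtain
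\begin{equation}\label{Fineq}
 \frac{d\mathcal F}{ds}\leq-\int\bigl(\Lambda\mu z_+\omega\Ec_1+2\omega\Dc_1+2M\chi\Dc_2\bigr)-M\int f\Ec_2+C\eta\delta_0e^{-\zeta s}.
\end{equation}

We need \eqref{Fineq} only after integration in $s$, and in that form it is valid at our regularity. Indeed, it was derived from \eqref{top} and the first relation in \eqref{topc}, which are linear first order equations for $(K',c',V')$ with $C^1$ coefficients and $L^2$ sources. By Friedrichs' lemma, the spatial mollifications of these fields satisfy the same equations, with sources that converge locally in $L^2$. We apply the computation to them on the balls of radius $\rho(t)-\varrho$, remove the mollification, and let $\varrho\searrow0$.

The first integrand in \eqref{Fineq} is nonnegative. For $z\leq\frac12$ this is the first inequality in \eqref{MLambda}. For $z\geq\frac12$ it follows from the second one and $\Dc_2\geq0$. To the next term we apply Lemma~\ref{lem:lower}. Our $f$ is supported in a shell of volume $O(t^\mu)$, so H\"older's inequality, the embedding $H^1\subset L^{2(n-1)/(n-3)}$ and \eqref{qbound} give
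\[
 \int fq^2\lesssim\delta_0^2e^{-2\mu s/(n-1)} .
\]
Since $\mathcal F(0)\lesssim\delta_0^2$, integration of \eqref{Fineq} yields $\mathcal F(s)\leq C\eta\delta_0$.

Finally, Lemma~\ref{lem:lower} with $\chi$ in place of $f$, together with \eqref{qbound}, gives $\int\chi\Ec_2\geq-C\eta\delta_0$. Hence $\int\Ec_1\lesssim\eta\delta_0$. We sum over $|\beta|=k$ and use Lemma~\ref{lem:ode} for $e$, $\alpha$ and the lower derivatives. This proves the proposition.\qed

\section{Local Existence}

\begin{prop}\label{prop:local}
There are $\eta_0>0$ and $C_0\geq1$ with the following property. Let $s_0\geq0$, and let data $W(s_0)$ on $B_{s_0}$ satisfy \eqref{cdef}--\eqref{ham}, $\inf\alpha>0$, $\inf\det e>0$ and $\norm{W(s_0)}_k\leq\eta_0$. Then they extend to a regular solution on $\Omega_{[s_0,s_0+1]}$ with $\norm{W(s)}_k\leq C_0\norm{W(s_0)}_k$.
\end{prop}

\begin{proof}
Extend the data to $\Tb^{n-1}$. The reduced system is symmetric hyperbolic and polynomial in $W$, and $W=0$ solves it. It depends on $s$ only through the bounded factor $t^\mu$. By Appendix~\ref{app}(ii), it has a solution on $[s_0,s_0+1]$ with the stated bound, and we may assume that $|e|\leq\rho_1$. We now restrict to the cone. There $\alpha$ and $\det e$ keep positive lower bounds, by the linear equations \eqref{eve}. It remains to propagate the constraints.

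By Lemma~\ref{lem:geom}, the fields that \eqref{cdef} defines from $N$ and $E$ satisfy \eqref{evc} and \eqref{evU}. Given $K$ and $E$, equation \eqref{evc} is a linear ODE for $c$. So the first constraint in \eqref{cdef} holds at all times.

Put $Z_A=U_A-E_A\ln N$, and let $\Rc$ be as in Lemma~\ref{lem:geom}. Set $F_A=2\Rc_{0A}$ and $J=\Rc_{00}$. The formulas \eqref{residual} hold with $U-Z$ in place of $U$. We compare them with \eqref{evK} and with $\ds U=-E\theta-PU-2\mathfrak M$, and find
\begin{equation}\label{Zeq}
 \Rc_{AB}=E_{(A}Z_{B)}+a_{(A}Z_{B)},\qquad \ds Z=F-3PZ .
\end{equation}
Let $\equiv$ denote equality up to terms linear in $(Z,EZ,F,J)$ with bounded coefficients. Since $\Box_{\gb}\varphi=0$, the contracted Bianchi identity says that $\Rc-\frac12(\tr_{\gb}\Rc)\gb$ is divergence free. In components,
\[
 \ds(J+\Rc_{AA})\equiv E_AF_A,\qquad \ds F_A\equiv2E_B\Rc_{AB}-E_A\Rc_{BB}+E_AJ .
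\]
By \eqref{Zeq}, we have $\ds(E_BZ_A)\equiv E_BF_A$ and $2E_B\Rc_{AB}-E_A\Rc_{BB}\equiv E_BE_BZ_A$. With $Y_{BA}=E_BZ_A+J\delta_{AB}$, it follows that
\[
 \ds Z\equiv0,\qquad \ds J\equiv0,\qquad \ds F_A\equiv E_BY_{BA},\qquad \ds Y_{BA}\equiv E_BF_A .
\]

These steps are legitimate because $k\geq3$. The metric is in $C^1\cap H^3$ on spacetime, so the Bianchi identity holds by approximation. Also $N,E\in C^1_sH^k$ by \eqref{evE}, so $u=(Z,J,F,Y)$ lies in $C^0_sH^1\cap C^1_sL^2$.

We thus have $\ds|u|^2\leq2E_B(Y_{BA}F_A)+C_W|u|^2$, with a constant $C_W$ that depends on the solution. After integration over $B_s$, the boundary term is nonpositive because $|e|\leq\rho_1$. At $s=s_0$ the constraints give $Z=0$, hence $\Rc_{AB}=0$, and then $F=0$ and $J=0$ by \eqref{residual}. Gronwall's inequality gives $u=0$. So \eqref{cdef}--\eqref{ham} hold, and with them \eqref{evU}.
\end{proof}

\section{Localized Big Bang Stability}

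\subsection{Past stability of the Kasner-scalar field metrics on $\Omega$}
We recall two notions from \cite[\S1.3]{BO}. A solution is \emph{asymptotically velocity term dominated} (AVTD) if the spatial derivative terms in its evolution equations, solved for $\partial_tW$, are integrable in $t$ up to $t=0$. It is \emph{asymptotically pointwise Kasner} if its normalized second fundamental form has a continuous limit $\kf$ that satisfies \eqref{APK} below. The symbol $\Oc$ denotes a term whose norm in $H^{k-1}(\Bb_{\tilde\rho_0})$ is $\lesssim\delta_0(t/t_0)^\zeta$.

\begin{thm}\label{main}
Let $n\geq4$, let $k>\frac{n-1}2+1$ be an integer, let $T_0,\rho_1>0$ and $0<\rho_0<L$, and assume \eqref{sub} and \eqref{eps}. There are $\delta,\zeta>0$ and $\delta_1\in(0,\frac{\tho}{n-1})$ such that the following holds for all $\delta_0\in(0,\delta]$ and all $t_0\in(0,T_0]$ with $\tilde\rho_0>0$.

Let $W_0\in H^k(\Bb_{\rho_0})$ satisfy the constraints \eqref{cdef}--\eqref{ham} at $t=t_0$, together with
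\[
 \inf\alpha>0,\qquad\inf\det e>0,\qquad\norm{W_0}_{H^k(\Bb_{\rho_0})}<\delta_0 .
\]
Then there is a solution $W\in C^1(\Omega)$ of the evolution equations and constraints \eqref{evE}--\eqref{ham} with $W(t_0)=W_0$, $\alpha>0$ and $\det e>0$. It satisfies $W(t)\in H^k(\Bb_{\rho(t)})$ and $\partial_tW(t)\in H^{k-1}(\Bb_{\rho(t)})$, and it has the following properties, in which only $c_0>0$ may depend on $t_0$.
\begin{enumerate}[(a)]
\item For all $t\in(0,t_0]$ we have $\norm{W(t)}_{H^k(\Bb_{\rho(t)})}\lesssim\delta_0$. There are $\hat\alpha,\hat\Hc,\hat\Sigma\in H^{k-1}(\Bb_{\tilde\rho_0})$, with $\hat\Sigma$ symmetric and trace-free, such that
\begin{gather*}
 0<\inf\hat\alpha\leq\sup\hat\alpha\lesssim1,\qquad |\hat\Hc|,|\hat\Sigma|\leq\delta_1,\qquad \norm{(\hat\Hc,\hat\Sigma)}_{H^{k-1}(\Bb_{\tilde\rho_0})}\lesssim\delta_0,\\
 e_A^i,\ C_{ABC},\ U_A=\Oc,\qquad \Hc=\hat\Hc+\Oc,\qquad \Sigma=\hat\Sigma+\Oc,\\
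 \alpha=(t/t_0)^{\ep_1+\frac{r_0}2+(n-1)\hat\Hc}\,\hat\alpha\,(1+\Oc).
\end{gather*}

\item Let $\tilde\alpha=t^{-\ep_1}\alpha$ and $\tilde e_A=t^{-\ep_2}\tilde\alpha^{-1}e_A$, and let $\tilde g$ be the Lorentzian metric with orthonormal frame $\tilde\alpha^{-1}\partial_t,\tilde e_A$. Then $\gb=t^{\frac2{n-2}}\tilde g$, with $\varphi$ as in \eqref{Kasner}, solves \eqref{ESF} on $\Omega$. The mean curvature of the slices is at least $c_0t^{-(\tho-\delta_1)}$, so $t=0$ is a crushing singularity.

\item On $\Omega$ we have $\Rb\leq-c_0t^{-2(\tho-\delta_1)}$ and $\Rb_{ab}\Rb^{ab}=\Rb^2$. The metric $\gb$ is $C^2$-inextendible at $t=0$, and all past directed timelike geodesics are incomplete.

\item The pair $(\tilde g,\tau=t)$ solves the conformal equations $\tilde G_{ab}=\tau^{-1}\tilde\nabla_a\tilde\nabla_b\tau$, $\Box_{\tilde g}\tau=0$. It is AVTD and asymptotically pointwise Kasner: in the frame $\tilde e_A$, its second fundamental form satisfies $2t\tilde\alpha\tilde\Ktt=\kf+\Oc$, where $\kf=\diag(r_A)+2\hat\Hc I+2\hat\Sigma$ and
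\begin{equation}\label{APK}
 \tr\kf\geq0,\qquad(\tr\kf)^2-|\kf|^2+4\tr\kf=0 .
\end{equation}

\item If some $r_A\neq0$, then the Weyl tensor of $\gb$ satisfies $\bar C_{A0B0}\bar C^{A0B0}\geq c_0t^{-4(\tho-\delta_1)}$ on $\Omega$.
\end{enumerate}
\end{thm}

\begin{rem}
We compare this with \cite[Thm.~7.2]{Zheng}.
\begin{enumerate}[(i)]
\item That theorem assumes $k=k_0+k_1$, where $k_0>\frac{n-1}2+1$ and $k_1$ is large in terms of the exponents. All such $k$ are covered here. The metric is $C^2$ if $k>\frac{n-1}2+2$. For the one smaller value of $k$, the frame and its connection coefficients are $C^1$, so the curvature is continuous and \eqref{ESF} holds pointwise.
\item The Fuchsian energy of \cite{Zheng} carries positive powers of $t$ on derivatives of order greater than $k_0$, so by itself it bounds those derivatives only with weights. We prove the unweighted $H^k$ bound as it is stated there.
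\item In \cite{Zheng}, part (a) is written with powers of $t$ rather than $t/t_0$. For each $t_0$ the two forms are equivalent, after a power of $t_0$ is absorbed in $\hat\alpha$ and in the constants. Uniformity in $t_0$ has to be understood in the form above. Indeed, the data $e=\varepsilon I$, $\alpha=\varepsilon$, with all other components zero, are admissible for every $t_0$, and $|e(t_0)|\lesssim t_0^\zeta$ fails as $t_0\searrow0$.
\end{enumerate}
\end{rem}

\subsection{Proof of Theorem~\ref{main}}
We take $\zeta$ as in Section~\ref{sec:stab}, and decrease $\delta$ finitely many times.

\step{Global-in-time existence.}
Put $\eta=C_0^2C_1\delta_0$. For small $\delta$ we have $\eta^2\leq\delta_0\leq\eta\leq\min(\eta_0,\eta_1)$. The data satisfy $\norm{W_0}_k\leq\eta/C_0$. Suppose that, for some integer $m\geq0$, we have a regular solution on $\Omega_{[0,m]}$ with $\norm W_k\leq\eta/C_0$. Proposition~\ref{prop:local} continues it to $\Omega_{[0,m+1]}$ with $\norm W_k\leq\eta$; the two pieces join in a $C^1$ way because both satisfy the equations at $s=m$. Proposition~\ref{prop:apriori} improves the bound to
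\[
 \norm W_k^2\leq C_1\eta\delta_0=(\eta/C_0)^2 .
\]
By induction, the solution exists on $\Omega$ with $\norm W_k\lesssim\delta_0$, and \eqref{decay} holds for all $s$. By Sobolev embedding we can choose $\delta_1=C\delta<\min(1,\frac{\tho}{n-1})$ such that, on $\Omega$,
\begin{equation}\label{delta1}
 |\theta-\tho|=(n-1)|\Hc|\leq\delta_1,\qquad|\Sigma|\leq\delta_1 .
\end{equation}

\step{Asymptotics of $W$.}
Since $e^{-s}=t/t_0$, \eqref{decay} shows that $e$, $c$ and $U$ are $\Oc$. It also shows that $K$ has a limit $\hat K=\Ko+\hat\Hc I+\hat\Sigma$ in $H^{k-1}(\Bb_{\tilde\rho_0})$, with $K=\hat K+\Oc$. The bounds on $\hat\Hc$ and $\hat\Sigma$ follow by passing to the limit. Define
\[
 \hat\alpha=\alpha|_{s=0}\exp\Bigl(-(n-1)\int_0^\infty(\Hc-\hat\Hc)\,ds\Bigr).
\]
Integrating \eqref{eve}, we get
\[
 \alpha=(t/t_0)^{\ep_1+\frac{r_0}2+(n-1)\hat\Hc}\,\hat\alpha\,\exp\Bigl((n-1)\int_s^\infty(\Hc-\hat\Hc)\,ds\Bigr).
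\]
The last integral is $\Oc$, and $H^{k-1}$ is a Banach algebra. This proves (a).

\step{Crushing singularity, curvature blow-up and incompleteness.}
By \eqref{dict}, the metric in (b) is \eqref{metric}, so Lemma~\ref{lem:geom} gives \eqref{ESF}. By \eqref{evE} and \eqref{delta1},
\begin{equation}\label{Nbound}
 0<N\lesssim t_0^{\frac{n-1}{n-2}-\ep_1}(t/t_0)^{\tho-\delta_1}.
\end{equation}
The mean curvature is $\theta/N$, and \eqref{ESF} gives
\[
 \Rb=-\frac{n-1}{n-2}N^{-2},\qquad\Rb_{ab}\Rb^{ab}=\Rb^2 .
\]
This proves the estimates in (b) and (c). Since $\Rb\to-\infty$ uniformly, no curve along which $t\searrow0$ can have an endpoint in a $C^2$ extension. Along a past directed timelike curve $s$ increases, so its length is at most $\int_0^\infty\sup_{B_s}N\,ds$. This is finite by \eqref{Nbound}, which completes (b) and (c).

\step{AVTD and pointwise Kasner behavior.}
For $\gb=\tau^{\frac2{n-2}}\tilde g$, the equation $\Box_{\gb}\ln\tau=0$ is equivalent to $\Box_{\tilde g}\tau=0$. The conformal transformation law of the Ricci tensor then reads
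\[
 \Ric(\gb)=\Ric(\tilde g)-\tau^{-1}\tilde\nabla^2\tau+2\,d\varphi\otimes d\varphi .
\]
So $\Ric(\tilde g)=\tau^{-1}\tilde\nabla^2\tau$. This tensor is trace-free, and the conformal equations follow. The spatial derivative terms in the equation for $\partial_tW$ are constant linear combinations of $t^{-\ep_2}e_A^i\partial_iW$. They are $O(t^{-\ep_2})$ in $H^{k-1}$ and hence integrable, which is the AVTD property.

Next, $t\tilde\alpha\tilde\Ktt=K-\frac1{n-2}I$, so $2t\tilde\alpha\tilde\Ktt=\kf+\Oc$. Letting $s\to\infty$ in \eqref{ham} and using \eqref{decay}, we obtain $(\tr\hat K)^2-|\hat K|^2=\frac{n-1}{n-2}$. With $\hat K=\frac1{n-2}I+\frac12\kf$, this is the identity in \eqref{APK}. It implies $\tr\kf\,(\tr\kf+4)\geq0$. Since $\tr\kf\geq r_0-2\delta_1>-4$, we conclude that $\tr\kf\geq0$. This proves (d).

\step{Blow-up of the Weyl tensor.}
We use the frame $\eb_0,\eb_A$, in which $\Rb_{AB}=0$. The Gauss equation then gives
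\[
 \Rb_{A0B0}=\Rb_{ACBC}=\Ric(h)_{AB}+N^{-2}(PK)_{AB}.
\]
The matrix $\bar C_{A0B0}$ is trace-free and differs from this one by a multiple of $\delta_{AB}$. By \eqref{Rich} and (a), $N^2\bar C_{A0B0}$ therefore equals the trace-free part of $\Po\Ko$, up to an error $O(\delta_0)$ in $L^\infty(\Omega)$. In view of \eqref{Nbound}, part (e) follows for small $\delta$ unless all the products $p_A\kappa_A$ are equal.

Suppose that they are equal. Their sum $\tho^2-|\Ko|^2$ is positive and $p_A>0$, so every $\kappa_A$ is positive. For $A\neq B$,
\[
 0=p_A\kappa_A-p_B\kappa_B=(\kappa_A-\kappa_B)\sum_{C\neq A,B}\kappa_C ,
\]
and the last sum is positive because $n\geq4$. Hence all $r_A$ equal $r_0/(n-1)$. Then \eqref{sub} and $r_0\geq0$ force $r_A=0$ for all $A$. This proves (e), and the theorem.\qed

\begin{rem}
The same proof gives the global-in-space result on $(0,t_0]\times\Tb^{n-1}$. One replaces every ball by $\Tb^{n-1}$ and takes $\omega=\chi=1$, so that Lemma~\ref{lem:lower} is needed only for $f=1$.
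\end{rem}

\appendix
\section{Standard Analytic Facts}\label{app}
Let $k>\frac{n-1}2+1$ be an integer.

\begin{enumerate}[(i)]
\item \emph{Calculus inequalities} (\cite[Ch.~4, 5]{AF}, \cite[Ch.~13, \S3]{Taylor}). On balls with radius in $[\rho_0/2,\rho_0]$ the following hold with uniform constants. There is a bounded extension operator from $H^k$ to $H^k(\Tb^{n-1})$. We have $H^{k-1}\subset C^0$ and $H^1\subset L^{2(n-1)/(n-3)}$. For $|\beta_1|+|\beta_2|\leq m\leq k$,
\begin{equation}\label{Moser}
 \norm{\partial^{\beta_1}u\,\partial^{\beta_2}v}_{L^2}\lesssim\norm u_{L^\infty}\norm v_{H^m}+\norm u_{H^m}\norm v_{L^\infty}.
\end{equation}
Consequently $H^{k-1}$ and $H^k$ are algebras, and for $|\beta|=k$,
\begin{equation}\label{commutator}
 \norm{[\partial^\beta,u]v}_{L^2}\lesssim\norm{\partial u}_{H^{k-1}}\norm v_{H^{k-1}}.
\end{equation}

\item \emph{Symmetric hyperbolic systems} (\cite[Ch.~16, \S\S1--2]{Taylor}). Consider $\ds w=A^i(s,w)\partial_iw+B(s,w)$ on $\Tb^{n-1}$. Assume that the $A^i$ are symmetric for a fixed inner product, that $B(s,0)=0$, and that $A^i$ and $B$ are polynomials in $w$ whose coefficients are smooth bounded functions of $s\geq0$. Then sufficiently small $H^k$ data at $s_0$ generate a solution in $C^0_sH^k\cap C^1_sH^{k-1}$ on $[s_0,s_0+1]$, with $\norm{w(s)}_{H^k}\leq C\norm{w(s_0)}_{H^k}$. The smallness threshold and $C$ depend on the coefficients only through their bounds. This is the usual local existence theorem, with its energy inequality and continuation criterion.

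\item \emph{Friedrichs' lemma} (\cite{Friedrichs}). If $j_\varepsilon$ is a standard mollifier, $g\in C^1$ and $u\in L^2$, then $j_\varepsilon*(g\partial_iu)-g\partial_i(j_\varepsilon*u)$ is locally bounded in $L^2$ by $C\norm g_{C^1}\norm u_{L^2}$, and it tends to zero locally in $L^2$.

\item \emph{Elliptic equations} (\cite[Thms.~5.8, 8.8]{GT}). A bounded coercive bilinear form on $H^1_0$ represents every bounded linear functional. An $H^1$ weak solution of a uniformly elliptic scalar equation in divergence form, with Lipschitz coefficients and right side in $L^2$, belongs to $H^2_{\mathrm{loc}}$.
\end{enumerate}

\end{document}
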